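\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Ga}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\hp}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bk}{\backslash}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\vep}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sch}{Sch}

\begin{document}

\title[A short proof of holomorphic factorization]
{A short proof of holomorphic factorization for quasi-Fuchsian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30F60, 30F30, 58J52}
\keywords{holomorphic factorization, Bers kernel, Selberg zeta function,
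Liouville action}

\begin{abstract}
McIntyre and Teo factorized the determinant of the Laplacian on
$n$-differentials of a quasi-Fuchsian group in terms of the Liouville action
and a Selberg-type product $F(n)$. We prove their formula by observing that
$F(n)$ times the determinant of the Bers kernel is a parallel section of a
Hermitian line bundle. The proof uses neither symmetry under complex
conjugation nor a reflection principle, and the invertibility of the Bers
operator, formerly an input, becomes a consequence. An appendix shows how to
dispense with the Local Index Theorem as well.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed hyperbolic surface of genus $g>1$, and fix an integer
$n\geq2$. D'Hoker and Phong \cite{DP} showed that the regularized determinant
of the Laplacian on $n$-differentials is a value of the Selberg zeta function:
\begin{equation}\label{DP}
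\det\Delta_n(X)=c_{g,n}Z_X(n),
\end{equation}
with $c_{g,n}>0$ independent of $X$. Zograf and Takhtajan \cite{ZT} computed
the curvature of the associated Quillen metric. This is the Local Index
Theorem, and McIntyre and Takhtajan \cite{MT} found an integrated form of it on
Schottky space.

For a quasi-Fuchsian group $\Ga$ uniformizing two surfaces $X_\pm$, McIntyre
and Teo \cite{MTeo} proved that
\begin{equation}\label{main}
\frac{\det\Delta_n(X_+)}{\det N_+}\,\frac{\det\Delta_n(X_-)}{\det N_-}
=a_{g,n}\abs{F_\Ga(n)}^2e^{-cS_\Ga},
\qquad c=\frac{6n^2-6n+1}{12\pi}.
\end{equation}
Here $S$ is the classical Liouville action of Takhtajan and Teo \cite{TT},
$F(n)$ is Selberg's product formed with the complex multipliers of $\Ga$, and
$N_\pm$ are Gram matrices of bases of holomorphic $n$-differentials which are
dual with respect to the Bers kernel $K$.

Their proof begins with Bers's theorem \cite{Bers66} that the integral operator
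with kernel $K$ is invertible. They construct dual bases varying
holomorphically over the whole deformation space, so that the logarithm of the
ratio of the two sides of \eqref{main} is defined and pluriharmonic. It
vanishes at Fuchsian groups, but this does not determine a pluriharmonic
function. They therefore compare the spectra of the operators $KK^*$ for $\Ga$
and $\ov\Ga$, deduce that the function is even under conjugation, and show by a
Schwarz reflection lemma that it is also odd.

In this paper we avoid these steps by keeping the phase which \eqref{main}
discards. The product $\tau=F(n)\det K$ is a holomorphic section of a Hermitian
line bundle, defined without any choice of bases, and \eqref{main} says that
$\norm\tau=1$. The covariant derivative of $\tau$ vanishes at Fuchsian groups
by the chain rule. It is \emph{holomorphic}, so it vanishes everywhere. Since
the equation $\nabla\tau=0$ is linear, we need not know beforehand that $\tau$
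has no zeros, and Bers's theorem for closed surfaces follows.

The plan of continuing from the Fuchsian groups is that of \cite{MTeo}.
Extending a K\"ahler potential holomorphically off the diagonal is Calabi's idea
\cite{Calabi}, and Kim \cite{Kim} extended the determinant of the scalar
Laplacian to quasi-Fuchsian space in this way. Guillarmou and Moroianu
\cite{GM} related the Liouville action to a parallel section of a Chern--Simons
line bundle. Closest to our point of view is the work of Eriksson, Freixas i
Montplet and Wentworth \cite{EFW}. They obtain $S$ from the norm of a
holomorphic trivialization of a product of Deligne pairings, and place
\eqref{main} within their theory of complex Chern--Simons bundles and Deligne's
Riemann--Roch isometry. None of that machinery is needed here.

Section \ref{prelim} states the results we quote, and Section \ref{series}
checks that $F(n)$ and $K$ converge. The proof itself occupies Sections
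\ref{bundle} and \ref{theorem}. Like \cite{MTeo}, it quotes the Local Index
Theorem, which enters only through Lemma \ref{hol}. The Appendix, on which
nothing else depends, proves that lemma directly.

\section{Preliminaries}\label{prelim}

\subsection{The quasi-Fuchsian space}
(See \cite{AB,Bers81}.)
Write $X_x$ for the marked surface at a point $x$ of the Teichm\"uller space
$T_g$. Simultaneous uniformization assigns to each pair $t=(x,y)$ a marked
quasi-Fuchsian group $\Ga=\Ga^t$, normalized with $0,1,\infty$ in its limit
set, whose ordinary set $\Omega=\Omega_+\sqcup\Omega_-$ has quotients
\[
X_+=\Ga\bk\Omega_+=X_x,\qquad X_-=\Ga\bk\Omega_-=\ov{X_y}.
\]
This identifies the quasi-Fuchsian space $QF_g$ with $T_g\times\ov{T_g}$, so
that ``holomorphic'' means holomorphic in $x$ and $\bar y$. The elements of
$\Ga^t$ are holomorphic in $t$. They are conjugate to those of a fixed Fuchsian
group by a quasiconformal map, which locally may be chosen continuous in $t$.
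The group acts freely and properly on the open sets
$\{(t,z):z\in\Omega^t_\pm\}$, and the quotients are the pullbacks of the
universal curves over $T_g$ and $\ov{T_g}$.

The Fuchsian groups form the diagonal $x=y$, where $\Omega_\pm$ are the half
planes $\hp_\pm$. We shall use the \emph{identity theorem}: a holomorphic
section of a vector bundle on $QF_g$ which vanishes on the diagonal is zero.
Indeed, if a power series $\sum a_{\alpha\beta}x^\alpha\bar y^\beta$ vanishes
for $y=x$ then all $a_{\alpha\beta}$ vanish, and $QF_g$ is connected.

\subsection{Differentials and the Local Index Theorem}
(See \cite{ZT}.)
The holomorphic $n$-differentials on $X$ form a space $A_n(X)$ of dimension
$d=(2n-1)(g-1)$, with inner product
$\langle\phi,\psi\rangle=\int_X\phi\ov\psi\rho^{1-n}\,\ud^2z$, where
$\rho\abs{\ud z}^2$ is the hyperbolic metric. These spaces form a holomorphic
vector bundle over $T_g$. For a local holomorphic frame $\psi_1,\dotsc,\psi_d$,
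put
\[
\Phi(x)=\log\frac{Z_{X_x}(n)}{\det\langle\psi_j,\psi_k\rangle}.
\]
In view of \eqref{DP}, the Local Index Theorem states that
\begin{equation}\label{LIT}
\pa_\mu\pa_{\bar\nu}\Phi=c\,\langle\mu,\nu\rangle_{WP},
\end{equation}
where $\langle\mu,\nu\rangle_{WP}=\int_X\mu\bar\nu\rho\,\ud^2z$ is the
Weil--Petersson product of harmonic Beltrami differentials.

\subsection{The Liouville action}
(See \cite{TT}.)
The classical Liouville action is a smooth function $S:QF_g\to\R$ with the
following properties.
\begin{itemize}
\item[\textbf{S1}] $\pa_\mu S=2\int_{\Ga\bk\Omega}\mu\Sch(J)\,\ud^2z$, where
$J$ maps $\Omega_\pm$ conformally onto $\hp_\pm$ and $\Sch$ is the Schwarzian
derivative. In particular, $\ud S=0$ at every Fuchsian group.
\item[\textbf{S2}] Its value at Fuchsian groups is $S_0=8\pi(2g-2)$.
\item[\textbf{S3}] $\pa_\mu\pa_{\bar\nu}S=-\langle\mu,\nu\rangle_{WP}$, for the
product metric on $T_g\times\ov{T_g}$.
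\end{itemize}
The first two determine $S$, and the third is deduced in \cite{TT} by
differentiating the first.

\section{The function $F(n)$ and the Bers kernel}\label{series}

For $z\in\Omega_+$ and $w\in\Omega_-$ let $k_\g(z,w)=\g'(z)/(\g z-w)^2$, and
let $b_n=2^{2n-2}(2n-1)/\pi$. Define
\[
K(z,w)=b_n\sum_{\g\in\Ga}k_\g(z,w)^n,\qquad
F_\Ga(n)=\prod_{\{\g\}}\prod_{m=0}^\infty\bigl(1-\lambda(\g)^{n+m}\bigr).
\]
The product is over primitive conjugacy classes, and $\lambda(\g)$ is the
multiplier, $0<\abs{\lambda(\g)}<1$. For a Fuchsian group, $F_\Ga(n)$ is by
definition $Z_{X_+}(n)$. The following facts are classical; we include proofs
for completeness.

\begin{lemma}\label{basic}\mbox{}
\begin{itemize}
\item[(i)] $K$ is a holomorphic section of $A_n(X_+)\otimes A_n(X_-)$ over
$QF_g$, and $F(n)$ is a holomorphic function on $QF_g$.
\item[(ii)] If $\Ga$ is Fuchsian and $\chi_1,\dotsc,\chi_d$ is an orthonormal
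basis of $A_n(X_+)$, then $K(z,\bar w)=(-1)^n\sum_j\chi_j(z)\ov{\chi_j(w)}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $(t,z,w)$ range over a polydisc $U\times D_+\times D_-$, so small that
the discs $\g D_+$ are disjoint and lie at distance at least $\delta>0$ from
$D_-$. Then
\[
\sum_\g\int_{D_+}\abs{k_\g}^2\,\ud^2z
\leq\int_{\abs{\zeta-w}\geq\delta}\frac{\ud^2\zeta}{\abs{\zeta-w}^4}
=\frac{\pi}{\delta^2}.
\]
Integrating over $t$ and $w$ and using the mean value inequality, we get
$\sum_\g\sup\abs{k_\g}^2<\infty$ on a smaller polydisc. So $K$ is holomorphic
in $(t,z,w)$. It is automorphic in $z$, and also in $w$ because
$k_\g(z,w)=k_{\g^{-1}}(w,z)$.

Represent each nontrivial conjugacy class by an element whose axis, in the
fixed Fuchsian group, meets a given compact fundamental domain. The fixed
points of these elements of $\Ga^t$ stay a definite spherical distance apart,
locally uniformly in $t$. Their matrices $(\g_{ij})\in\mathrm{SL}(2,\C)$ are
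thus diagonalized by matrices from a compact set, and
$\g_{ij}=O(\abs{\lambda(\g)}^{-1/2})$. As
$k_\g=(\g_{11}z+\g_{12}-\g_{21}zw-\g_{22}w)^{-2}$, it follows that
$\abs{\lambda(\g)}\leq C\abs{k_\g}$. Hence
$\sum_{\{\g\}}\sup\abs{\lambda(\g)}^2<\infty$ locally on $QF_g$, and the
product converges normally.

(ii) The mean value formula
$\phi(0)=\frac{2n-1}{\pi}\int_{\abs w<1}\phi(w)(1-\abs w^2)^{2n-2}\,\ud^2w$,
transported to the half plane, reads
\[
\phi(z)=(-1)^nb_n\int_{\hp_+}
\frac{\phi(w)\rho(w)^{1-n}}{(z-\bar w)^{2n}}\,\ud^2w,
\qquad\phi\in A_n(X_+).
\]
Folding the integral onto a fundamental domain shows that $(-1)^nK(z,\bar w)$
is the reproducing kernel of $A_n(X_+)$.
\end{proof}

\section{The determinant line bundle}\label{bundle}

Let $\cL$ be the holomorphic line bundle
$\bigwedge^dA_n(X_+)\otimes\bigwedge^dA_n(X_-)$ over $QF_g$. Give it the metric
\begin{equation}\label{metric}
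\norm{(\phi_1^+\wedge\dots\wedge\phi_d^+)\otimes
(\phi_1^-\wedge\dots\wedge\phi_d^-)}^2
=\frac{\det\langle\phi_j^+,\phi_k^+\rangle}{Z_{X_+}(n)}\,
\frac{\det\langle\phi_j^-,\phi_k^-\rangle}{Z_{X_-}(n)}\,e^{-c(S-S_0)}.
\end{equation}
Holomorphic frames $\psi_j$ near $x$ and $\tilde\psi_j$ near $y$ give a local
holomorphic generator
$\omega=(\psi_1\wedge\dots\wedge\psi_d)\otimes
\ov{(\tilde\psi_1\wedge\dots\wedge\tilde\psi_d)}$ of $\cL$, with
\[
-\log\norm\omega^2=\Phi(x)+\tilde\Phi(y)+c(S-S_0).
\]
We need the Chern connection only in the $x$ directions. On a holomorphic
section $\tau=H\omega$ it is given by
\[
\nabla\tau=(\pa_xH-H\theta)\,\omega,\qquad
\theta=-\pa_x\log\norm\omega^2=\pa\Phi(x)+c\,\pa_xS.
\]
The result is independent of the frames, and
$\pa_x\norm\tau^2=\langle\nabla\tau,\tau\rangle$.

\begin{lemma}\label{hol}
The form $\theta$ has holomorphic coefficients. Hence $\nabla\tau$ is
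holomorphic whenever $\tau$ is.
\end{lemma}

\begin{proof}
By \eqref{LIT} and \textbf{S3}, $\log\norm\omega^2$ is pluriharmonic.
\end{proof}

\section{The factorization theorem}\label{theorem}

\begin{theorem*}[McIntyre--Teo]
Let $\Ga$ be a quasi-Fuchsian group uniformizing closed surfaces $X_\pm$ of
genus $g>1$, and let $n\geq2$. Take any basis $\phi_1^+,\dotsc,\phi_d^+$ of
$A_n(X_+)$, and define its Bers dual $\phi_1^-,\dotsc,\phi_d^-$ by
$K(z,w)=\sum_k\phi_k^+(z)\phi_k^-(w)$. Then the Bers dual is a basis of
$A_n(X_-)$, and the matrices $(N_\pm)_{jk}=\langle\phi_j^\pm,\phi_k^\pm\rangle$
satisfy
\[
\frac{\det\Delta_n(X_+)}{\det N_+}\,\frac{\det\Delta_n(X_-)}{\det N_-}
=a_{g,n}\abs{F_\Ga(n)}^2\exp\Bigl(-\frac{6n^2-6n+1}{12\pi}S_\Ga\Bigr),
\]
where $a_{g,n}=c_{g,n}^2\exp\bigl((6n^2-6n+1)(4g-4)/3\bigr)$.
\end{theorem*}

\begin{proof}
The $d$th exterior power of the tensor $K$ is
\[
\det K=(\phi_1^+\wedge\dots\wedge\phi_d^+)\otimes
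(\phi_1^-\wedge\dots\wedge\phi_d^-),
\]
whatever the basis $\phi_j^+$. By Lemma \ref{basic}(i), $\tau=F(n)\det K$ is a
holomorphic section of $\cL$. It suffices to show that $\norm\tau=1$. For then
$\det K\neq0$, so the $\phi_j^-$ form a basis, and the formula follows from
\eqref{metric} and \eqref{DP} because $a_{g,n}=c_{g,n}^2e^{cS_0}$.

Near a point of the diagonal, take $\tilde\psi_j=\psi_j$ and write
$\tau=H\omega$. On the diagonal we have $F(n)=Z(n)$, and
$\det K=(-1)^{nd}\omega/\det\langle\psi_j,\psi_k\rangle$ by Lemma
\ref{basic}(ii). Thus
\[
H(x,x)=(-1)^{nd}e^{\Phi(x)},
\]
and in particular $\norm\tau=1$ on the diagonal. Apply $\pa$ to this identity.
Since $H(x,y)$ is antiholomorphic in $y$, only the first argument contributes,
and $\pa_xH=H\,\pa\Phi$ on the diagonal. But there $\pa\Phi=\theta$, by
\textbf{S1}. So $\nabla\tau$ vanishes on the diagonal.

By Lemma \ref{hol} and the identity theorem, $\nabla\tau=0$ on all of $QF_g$.
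The real function $\norm\tau^2$ is therefore independent of $x$, and
$\norm{\tau(x,y)}=\norm{\tau(y,y)}=1$.
\end{proof}

\begin{remark}
The basis $\phi_j^+$ is arbitrary at each point, so the theorem applies in
particular to the global holomorphic bases of \cite{MTeo}. The conclusion
$\det K\neq0$ says that the Bers operator $\ov{A_n(X_-)}\to A_n(X_+)$ is
invertible.
\end{remark}

\appendix
\section{Removing the Local Index Theorem}

We give a second proof of Lemma \ref{hol}, which uses neither \eqref{LIT} nor
\textbf{S3} and involves only first variations. The tool is the stress-energy
tensor of a Cauchy kernel, as in \cite{Martinec,MT}; compare also \cite{BS}.
The harmonic case of Lemma \ref{first} below is a form of the first variation
formula of \cite{ZT,MT}.

\subsection{Variations}
(See \cite{Ahlfors,AB,Gardiner}.)
For a vector field or Beltrami differential $\sigma$, put
$L_\sigma\psi=\sigma\psi_z+n\sigma_z\psi$. Let $\mu$ be a smooth Beltrami
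differential on $X$, and let $f_\vep:X\to X_\vep$ have Beltrami coefficient
$\vep\mu$. The pullbacks $\psi_j^\vep=(\psi_j\circ f_\vep)(\pa_zf_\vep)^n$ of a
holomorphic frame are holomorphic in $\vep$ and satisfy
$\bar\pa\psi_j^\vep=\vep L_\mu\psi_j^\vep$. Their derivatives $\dot\psi_j$ at
$\vep=0$ are linear in $\mu$, and
\[
\bar\pa\dot\psi_j=L_\mu\psi_j.
\]
Every $\mu$ is the sum of a harmonic differential $\rho^{-1}\bar q$, with
$q\in A_2(X)$, and a differential $v_{\bar z}$, with $v$ a smooth vector field
on $X$. The latter represents the zero tangent vector and has
$\dot\psi_j=L_v\psi_j$.

We use two classical formulas. By Ahlfors's lemma,
$\rho^\vep=(\rho_{X_\vep}\circ f_\vep)\abs{\pa_zf_\vep}^2$ is stationary at
$\vep=0$ when $\mu$ is harmonic. By Gardiner's formula, if $z\mapsto\lambda_0z$
belongs to the Fuchsian group of $X$, with $0<\lambda_0<1$, then on $T_g$
\begin{equation}\label{gardiner}
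\pa_\mu\log\lambda_0=-\frac1\pi\int_{\mathcal A}\frac{\mu}{z^2}\,\ud^2z,
\qquad\mathcal A=\{z\in\hp_+:\lambda_0<\abs z<1\}.
\end{equation}

\subsection{Cauchy kernels}
A kernel $R(z,w)$ acts by $(R\eta)(z)=\int_XR(z,w)\eta(w)\,\ud^2w$. Put
$DR=((n-1)\pa_z+n\pa_w)R\rvert_{w=z}$. If $R=\sum_j\psi_j(z)r_j(w)$, where the
$r_j$ are smooth near the support of $\sigma$ and of the type needed for
$RL_\sigma$ to be defined, integration by parts gives
\begin{equation}\label{trace}
\tr\bigl(RL_\sigma\rvert_{A_n(X)}\bigr)
=\sum_j\int_Xr_jL_\sigma\psi_j\,\ud^2z=-\int_X\sigma\,DR\,\ud^2z.
\end{equation}

Suppose $G$ has weight $n$ in $z$ and $1-n$ in $w$, and
$G-\frac1{\pi(z-w)}$ is smooth near the diagonal. Define
$T[G]=D\bigl(G-\frac1{\pi(z-w)}\bigr)$. If $\tilde T[G]$ is the same expression
in another coordinate $J(z)$, then
\begin{equation}\label{anomaly}
T[G]=(\tilde T[G]\circ J)\,(J')^2+2c\Sch(J).
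\end{equation}
Indeed, $D$ takes smooth kernels of these weights to quadratic differentials,
so only the pole matters. With $h=z-w$, $m=\frac12(z+w)$ and
$\kappa=n-\frac12$, we have $D=(\kappa\pa_m-\pa_h)\rvert_{h=0}$ and
\[
\frac{J'(z)^nJ'(w)^{1-n}}{J(z)-J(w)}-\frac1h
=\kappa\frac{J''}{J'}
+h\Bigl(\frac{\kappa^2}2\Bigl(\frac{J''}{J'}\Bigr)^2
+\frac{\Sch(J)}{12}\Bigr)+O(h^2),
\]
with coefficients evaluated at $m$. Applying $D$ gives
$(\kappa^2-\frac1{12})\Sch(J)=2\pi c\Sch(J)$, as required.

For $z,w\in\Omega_+$ and $u\in\Omega_-$, let
\[
G(z,w;u)=\frac1\pi\sum_{\g\in\Ga}\frac{\g'(z)^n}{\g z-w}
\Bigl(\frac{w-u}{\g z-u}\Bigr)^{2n-1}.
\]
The summand equals $k_\g(z,u)^n(w-u)^{2n-1}\bigl(1+\frac{w-u}{\g z-w}\bigr)$.
By the proof of Lemma \ref{basic}, the series converges normally, and it is
holomorphic in $(t,z,w,u)$ apart from the poles $\g z=w$.

For the Fuchsian group of $X$, put $G_0(z,w)=G(z,w;\bar w)=\sum_\g g_\g(z,w)$.
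The term $g_1$ is invariant under $\mathrm{PSL}(2,\R)$ with weights $n$ and
$1-n$, so $G_0$ is a kernel on $X$. Termwise differentiation gives, away from
the poles,
\[
\pa_{\bar w}G_0=(-1)^nK(z,\bar w)\rho(w)^{1-n}=:P(z,w).
\]
By Lemma \ref{basic}(ii), $P$ is the orthogonal projection onto $A_n(X)$. The
Cauchy--Pompeiu formula on $X$ now gives $\eta-G_0\bar\pa\eta=P\eta$ for every
smooth $n$-differential $\eta$. In particular,
\begin{equation}\label{CP}
P\dot\psi_j=\dot\psi_j-G_0L_\mu\psi_j.
\end{equation}

\subsection{The first variation}

\begin{lemma}\label{first}
Let $T_0=T[G_0]$, computed in the coordinate of $\hp_+$. For every smooth
Beltrami differential $\mu$,
\[
\pa_\mu\Phi=\int_X\mu T_0\,\ud^2z-\tr(\psi_j\mapsto P\dot\psi_j).
\]
\end{lemma}

\begin{proof}
If $\mu=v_{\bar z}$, the left side is zero. Since $G_0$ is holomorphic in $z$,
we have $\pa_{\bar z}T_0=DP$. So by \eqref{trace} the trace is
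$\tr(PL_v)=-\int_X v\,\pa_{\bar z}T_0\,\ud^2z=\int_X\mu T_0\,\ud^2z$, and the
right side is zero too.

Now let $\mu=\rho^{-1}\bar q$. The Gram matrix on $X_\vep$ has entries
\[
\int_X\psi_j^\vep\,\ov{\psi_k^\vep}\,(\rho^\vep)^{1-n}
(1-\abs{\vep\mu}^2)\,\ud^2z.
\]
By Ahlfors's lemma their $\vep$-derivatives at $0$ are
$\langle P\dot\psi_j,\psi_k\rangle$, so the trace is
$\pa_\mu\log\det\langle\psi_j,\psi_k\rangle$. It remains to show that
$\int_X\mu T_0\,\ud^2z=\pa_\mu\log Z(n)$.

The term $T[g_1]$ is a $\mathrm{PSL}(2,\R)$-invariant quadratic differential,
hence zero. Group the other terms by conjugacy classes. Take $\g=\g_0^k$ with
$\g_0$ primitive and $k\geq1$, and conjugate so that $\g_0z=\lambda_0z$ and
$\g z=\lambda z$, $\lambda=\lambda_0^k<1$. After unfolding, the class of $\g$
contributes $\int_{\mathcal A}\mu\,Dg_\g\,\ud^2z$. With $\xi=z/\bar z$,
differentiation gives $\pi z^2Dg_\g=E(\xi)$, where
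\[
E(\xi)=\frac{\lambda^n}{1-\lambda}\Bigl(\frac{1-\xi}{1-\lambda\xi}\Bigr)^{2n-1}
\Bigl[\frac{n-(n-1)\lambda}{1-\lambda}
+(2n-1)\xi\Bigl(\frac n{1-\xi}-\frac{(n-1)\lambda}{1-\lambda\xi}\Bigr)\Bigr].
\]
This function is holomorphic for $\abs\xi<1/\lambda$, and
\[
E(0)=\lambda\frac{\ud}{\ud\lambda}\frac{\lambda^n}{1-\lambda},\qquad E'(0)=0.
\]
In polar coordinates $z=re^{i\vartheta}$ we have $\xi=e^{2i\vartheta}$ and
$\mu z^{-2}\,\ud^2z=\sin^2\vartheta\;\ov{z^2q}\;r^{-1}\ud r\,\ud\vartheta$. The
integral $\int_{\lambda_0}^1z^2q\,r^{-1}\ud r$ is independent of $\vartheta$,
being the period of the holomorphic form $zq\,\ud z$ on
$\langle\g_0\rangle\bk\hp_+$. Also
$\int_0^\pi\xi^l\sin^2\vartheta\,\ud\vartheta=0$ for $l\geq2$. So only the
constant term of $E$ contributes, and by \eqref{gardiner},
\[
\int_{\mathcal A}\mu\,Dg_\g\,\ud^2z=-E(0)\,\pa_\mu\log\lambda_0
=\pa_\mu\Bigl(-\frac1k\,\frac{\lambda_0^{kn}}{1-\lambda_0^k}\Bigr).
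\]
Summed over $k$ and $\{\g_0\}$, the expression in parentheses is $\log Z(n)$.
Termwise differentiation is allowed because this series converges normally on
$QF_g$.
\end{proof}

\subsection{Second proof of Lemma \ref{hol}}
The assertion is local. A change of frame alters $\theta$ by a holomorphic
form, so we may choose the frame as we like.

Fix $\Ga$, and choose $p_1,\dotsc,p_d\in\Omega_+$ such that no nonzero element
of $A_n(X_+)$ vanishes at all of them. Choose smooth Beltrami differentials
$\mu_i$ on $X_+$ and $\nu_i$ on $X_-$ representing bases of the two tangent
spaces. We may take the $\mu_i$ to vanish near the $p_k$, since a nonzero
holomorphic quadratic differential does not vanish on an open set. Let $f_t$ be
the normalized quasiconformal map with coefficient
$\sum s_i\mu_i+\sum s_i'\nu_i$. Then $t=(s,s')$ are holomorphic coordinates on
$QF_g$, the $s_i$ are coordinates for $x$, and $f_t$ and $\pa_zf_t$ are
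holomorphic in $t$ \cite{AB}. Put $p_k^t=f_t(p_k)$ and define a holomorphic
frame by
\[
\psi_j(p_k^t)\,f_t'(p_k)^n=\delta_{jk}.
\]
It depends only on $x$, since varying $s'$ changes $f_t\rvert_{\Omega_+}$ by a
conformal map.

For $w$ outside the orbits of the $p_k^t$, let
\[
G_p(z,w)=G(z,w;u)-\sum_k\psi_k(z)\,G(p_k^t,w;u)\,f_t'(p_k)^n,
\]
the series being formed with $\Ga^t$. As a function of $z$, this is the unique
meromorphic $n$-differential on $X_x$ which vanishes at the $p_k^t$ and whose
only pole is $\frac1{\pi(z-w)}$. It is therefore independent of $u$ and has
weight $1-n$ in $w$. Moreover $R=G_0-G_p$ has the form $\sum_j\psi_j(z)r_j(w)$,
with $r_j$ smooth away from the $p_k^t$.

At the point $t$, the vector $\pa/\pa s_i$ is represented by
\[
\mu=\biggl(\frac{\mu_i}{1-\abs{\sum_l s_l\mu_l}^2}\,
\frac{\pa_zf_t}{\ov{\pa_zf_t}}\biggr)\circ f_t^{-1},
\]
which vanishes near the $p_k^t$. By the normalization of the frame,
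$\dot\psi_j(p_k^t)=0$. Hence $\dot\psi_j-G_pL_\mu\psi_j$ vanishes at all the
$p_k^t$. By \eqref{CP} it equals $P\dot\psi_j+RL_\mu\psi_j\in A_n(X_x)$, so it
is zero. Thus $P\dot\psi_j=-RL_\mu\psi_j$, and Lemma \ref{first} and
\eqref{trace} give
\[
\pa_\mu\Phi=\int_{X_x}\mu\,(T_0-DR)\,\ud^2z=\int_{X_x}\mu\,T[G_p]\,\ud^2z,
\]
with $T[G_p]$ computed in the coordinate of $\hp_+$. By \textbf{S1} and
\eqref{anomaly}, adding $c\,\pa_\mu S$ replaces $T[G_p]$ by the same expression
computed in the coordinate of $\Omega_+^t$, which we call $T^t$. Changing
variables by $f_t$, we obtain
\[
\theta\Bigl(\frac{\pa}{\pa s_i}\Bigr)
=\int_{\Ga\bk\Omega_+}\mu_i\;(T^t\circ f_t)\,(\pa_zf_t)^2\,\ud^2z.
\]
The formula for $G_p$ shows that $T^t(z)$ is holomorphic in $(t,z)$ away from
the orbits of the $p_k^t$. Hence the integral is holomorphic in $t$. \qed

\end{document}
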